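# Nash-Williams' degree condition for Hamilton cycles in digraphs, up to a polylogarithmic error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a digraph of sufficiently large order $n$ is Hamiltonian if, with $\ell=\log^{30}n$, its degree sequences satisfy the following for all $i<n/2$:

- (i) $d_i^+\ge\min\{i+\ell,n/2\}$ or $d^-_{n-i-\ell}\ge n-i$;
- (ii) $d_i^-\ge\min\{i+\ell,n/2\}$ or $d^+_{n-i-\ell}\ge n-i$.

Thus Nash-Williams' 1975 conjecture on a directed analogue of Chvátal's theorem holds up to a polylogarithmic error, and with no error at degree $n/2$. Christofides, Keevash, Kühn and Osthus needed $\ell$ to be linear in $n$. We also show that degrees slightly *below* the conjectured bounds force a Hamilton cycle, unless the digraph has a very sparse cut which nearly violates Hall's condition.

## 1. Introduction

Dirac [6] proved that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. Chvátal [5] found the best possible extension to degree sequences: it suffices that $d_i\ge i+1$ or $d_{n-i}\ge n-i$ for each $i<n/2$. Ghouila-Houri [9] carried Dirac's theorem over to digraphs, and Nash-Williams [12] proposed the following directed form of Chvátal's theorem. Here $d_1^+\le\dots\le d_n^+$ and $d_1^-\le\dots\le d_n^-$ are the outdegree and indegree sequences.

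**Conjecture 1.** *A strongly connected digraph of order $n\ge3$ is Hamiltonian if, for each $i<n/2$,*

- *(i) $d_i^+\ge i+1$ or $d^-_{n-i}\ge n-i$;*
- *(ii) $d_i^-\ge i+1$ or $d^+_{n-i}\ge n-i$.*

Kühn, Osthus and Treglown [10] proved this with an error term $\beta n$, for any fixed $\beta>0$. Lo and Patel [11] reduced the error to $O(n^{26/27})$. Christofides, Keevash, Kühn and Osthus [4] kept the linear error but showed that it is not needed at degree $n/2$.

**Theorem 2** ([4]). *Let $\beta>0$, let $n$ be sufficiently large in terms of $\beta$, and put $\ell=\beta n$. A digraph of order $n$ is Hamiltonian if, for each $i<n/2$,*

- *(i) $d_i^+\ge\min\{i+\ell,n/2\}$ or $d^-_{n-i-\ell}\ge n-i$;*
- *(ii) $d_i^-\ge\min\{i+\ell,n/2\}$ or $d^+_{n-i-\ell}\ge n-i$.*

These results all rely on expansion which is linear or nearly linear in $n$. Our main theorem strengthens each of these sufficient conditions for Hamiltonicity. It allows vertices of polylogarithmic degree, and sets of any size with only polylogarithmically more outneighbours than elements.

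**Theorem 3.** *For all sufficiently large $n$, Theorem 2 holds with $\ell=\log^{30}n$.*

In particular, the Pósa-type condition $d_i^+,d_i^-\ge\min\{i+\log^{30}n,n/2\}$ forces a Hamilton cycle.

We deduce Theorem 3 from a stability theorem in which the error term has the opposite sign. Consider the condition

$$d_i^+\ge i-L\quad\text{or}\quad d_j^-\ge j-L\qquad\text{for all } i,j\ge1 \text{ with } i+j=n+1. \tag{$*_L$}$$

The hypotheses of Conjecture 1 imply $(*_0)$, and those of Theorem 3 imply $(*_1)$. To see this for $2\le i\le j$, apply (i) to $i-1$. The case $j<i$ is symmetric, and the case $i=1$ is trivial.

Let $A,B$ be vertex sets, which may overlap. The pair $(A,B)$ is *$\rho$-sparse* if each vertex of $A$ has at most $\rho$ outneighbours in $B$ and each vertex of $B$ has at most $\rho$ inneighbours in $A$. It is a *$\rho$-cut* if in addition $|A|+|B|\ge n-\rho$. A cut is *proper* if $A$ and $B$ are both non-empty.

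**Theorem 4.** *Let $n$ be sufficiently large and $L\ge\log^{29}n$. Every digraph of order $n$ which satisfies $(*_L)$ and has no proper $10^6L$-cut is Hamiltonian.*

So the exact conditions of Conjecture 1 force a Hamilton cycle in every large digraph without a proper $10^6\log^{29}n$-cut. The proof also gives the following, with no assumption on cuts.

**Proposition 5.** *The vertices of a digraph satisfying the hypotheses of Conjecture 1 can be partitioned into $O(\log^5n)$ paths.*

We do not decide the exact conjecture, and we have not optimised the exponents.

Sections 2 and 3 contain notation and tools, and Section 4 outlines the argument. Section 5 describes how cuts can overlap. In Section 6 we use this to sample the digraph without spoiling Hall's condition. Theorem 4 is proved in Section 7 and Theorem 3 in Section 8.

## 2. Notation

Digraphs have no loops, and paths and cycles in them are directed. Logarithms have base 2, $n$ is always sufficiently large, and implied constants are absolute. We ignore rounding where it is harmless.

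Each vertex $v$ of a digraph $G$ has two *ports*, an out-port $v^+$ and an in-port $v^-$. Let $X$ be the set of out-ports and $Y$ the set of in-ports. Let $\Gamma$ be the bipartite graph on $X\cup Y$ with an edge $u^+v^-$ for each edge $uv$ of $G$. We identify the edges of $G$ with those of $\Gamma$, and regard a sparse pair $(A,B)$ as having $A\subseteq X$ and $B\subseteq Y$.

Neighbourhoods $N(p)$ and degrees $d(p)$ of ports refer to $\Gamma$. Order $X$ and $Y$ by non-decreasing degree, and write $X_i$ and $Y_i$ for their first $i$ elements.

A *linear forest* is a partition of $V(G)$ into paths, which may be single vertices. Its edges form a matching of $\Gamma$, and ports not covered by this matching are *free*. Each path has exactly two free ports: the in-port of its first vertex and the out-port of its last vertex.

## 3. Preliminaries

Besides König's theorem and the Chernoff bounds, we use the following theorem of Bansal, Dadush, Garg and Lovett [2].

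**Theorem 6.** *Given vectors $v_1,\dots,v_r$ of Euclidean norm at most $1$, there is a distribution on $\chi\in\{-1,1\}^r$ such that $Z=\sum_i\chi_iv_i$ satisfies $\mathbb E e^{\langle w,Z\rangle}\le e^{20\|w\|^2}$ for every vector $w$.*

Consequently, given $n^{O(1)}$ vectors $w$, some choice of signs gives $|\langle w,Z\rangle|=O(\|w\|\sqrt{\log n})$ for all of them.

We also need a result of Frieze and Krivelevich [8], in the form of [4, Lemma 13].

**Lemma 7.** *For each $d>0$ there is $\varepsilon>0$ such that the following holds for large $r$. Let $J$ be a digraph on $r$ vertices with all in- and outdegrees at least $dr$. Suppose there is $p$ such that $e_J(S,T)=(p\pm\varepsilon)|S||T|$ whenever $|S|,|T|\ge\varepsilon r$. Then $J$ is Hamiltonian.*

This gives a small structure with which to close the cycle.

**Lemma 8.** *Suppose that $U\subseteq X\cup Y$ spans $\Omega(n^2)$ edges of $\Gamma$. Then there are sets $X^0\subseteq X^*\subseteq U\cap X$ and $Y^0\subseteq Y^*\subseteq U\cap Y$, with $|X^*|,|Y^*|=\Omega(n)$ and $|X^0|=|Y^0|=\log^{25}n$, which have the following property. If the free ports of a linear forest consist of $X^0\cup Y^0$ and $O(\log^{24}n)$ further ports of $X^*\cup Y^*$, then the forest extends to a Hamilton cycle.*

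*Proof.* Apply Szemerédi's Regularity Lemma and delete ports of low degree from a dense pair. This gives an $\varepsilon$-regular pair $(X^*,Y^*)$ of linear size in which every port is adjacent to at least a proportion $d$ of the opposite class. Here $d>0$ is an absolute constant and $\varepsilon$ is as small as we please.

Choose $X^0$ and $Y^0$ at random. By the Chernoff bounds, with high probability all degrees and codegrees of ports in $X^*\cup Y^*$ are asymptotically preserved, in proportion, in $X^0\cup Y^0$. The codegree characterisation of regularity [1] then shows that $(X^0,Y^0)$ is $\varepsilon'$-regular, where $\varepsilon'\to0$ as $\varepsilon\to0$. After adding $o(|X^0|)$ ports of $X^*\cup Y^*$, the pair is still $2\varepsilon'$-regular and has proportional minimum degree at least $d/2$.

Now form a digraph on the paths of the forest, with an edge $PQ$ if $P\ne Q$ and the last vertex of $P$ sends an edge to the first vertex of $Q$. It is Hamiltonian by Lemma 7. ∎

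## 4. Overview of the proof

Colour the paths of a linear forest red and blue, and match the ends of red paths to the starts of blue paths. This creates no cycle and roughly halves the number of paths. We would like to repeat this about $\log n$ times. However, a random colouring may violate Hall's condition by about $\sqrt n$, because $G$ can have many nearly tight cuts.

The key fact is that under $(*_L)$ no three cuts cross each other. So the cuts have small discrepancy, and we can balance all of them at once. We show that Hall's condition then survives every round up to a polylogarithmic loss, however small the remaining set becomes.

The ports left over may have very small degree. We therefore work through a sequence of levels of decreasing size, passing leftover ports on to the next level whenever possible. The ports which might get stuck form a small set that is known in advance.

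For each such port we reserve many alternating paths leading to the structure of Lemma 8. Switching along one of these could create cycles. To prevent this, we place successive edges of each alternating path in different parts of the digraph, and first switch half of the paths at random.

Several ingredients have precedents:

- Repeated halving goes back to Frieze, Galbiati and Maffioli [7].
- The levels are as in iterative absorption (see [3]).
- Reserving alternating paths is an instance of the absorbing method [13], related to the shifted walks of [4] and the ladders of [11].
- Lemma 7 is used in [4] to merge cycles in the same way as in Lemma 8.

## 5. Structure I: Cuts

Throughout Sections 5–7, $G$ satisfies $(*_L)$, where $1\le L\le n$. All statements have symmetric versions with $X$ and $Y$ exchanged.

**Lemma 9.** *Let $\rho\ge L$.*

- *(i) Every $\rho$-sparse pair $(A,B)$ has $|A|+|B|\le n+6\rho$.*
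- *(ii) At most $10\rho$ ports of $X$ have degree at most $\rho$.*

*Proof.* If (i) fails, let $i=|A|-3\rho$ and $j=n+1-i\le|B|-3\rho$. Then $d_i^+\le n-|B|+\rho<i-L$ and $d_j^-\le n-|A|+\rho<j-L$, contrary to $(*_L)$.

If (ii) fails, take a set $A$ of $10\rho$ such ports and let $i=5\rho$. Since $d_i^+<i-L$, at least $i$ ports of $Y$ have degree at least $n+1-i-L$. Each has at least $4\rho$ neighbours in $A$. So $A$ meets at least $20\rho^2$ edges, which is impossible. ∎

Say that sets $A,A'$ *$D$-cross* if $|A\setminus A'|>D$ and $|A'\setminus A|>D$.

**Lemma 10.** *There is an absolute constant $C$ such that, for $\rho\ge L$, there are no three $\rho$-cuts $(A_k,B_k)$ for which $A_1,A_2,A_3$ pairwise $C\rho$-cross.*

*Proof.* Suppose there are, and put $D=C\rho$. Assume $|A_1|\le|A_2|\le|A_3|$ and let $s=|A_2|$, so that $D<s<n-D$. Call $|A|+|B|$ the size of a pair $(A,B)$.

For $k\ne l$, the pairs $(A_k\cap A_l,B_k\cup B_l)$ and $(A_k\cup A_l,B_k\cap B_l)$ are $2\rho$-sparse, and their sizes sum to at least $2n-2\rho$. By Lemma 9(i), both have size at least $n-O(\rho)$.

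Let $A^*$ consist of the ports in at least two of the $A_k$, and define $B^*$ similarly. The pairs $(A^*,B^*)$, $(\bigcap A_k,\bigcup B_k)$ and $(\bigcup A_k,\bigcap B_k)$ are $3\rho$-sparse, and their sizes sum to at least $3n-3\rho$. Hence $|A^*|+|B^*|\ge n-O(\rho)$.

For all $k\ne l$ we have $|A_k\cap A_l|<s-D$ and $|A_k\cup A_l|>s+D$. Therefore:

- (a) every port of $A^*$ has degree at most $s-D+O(\rho)$;
- (b) every port of $B^*$ has degree at most $n-s-D+O(\rho)$;
- (c) $A_1\cup A_2$ has at least $s+D$ ports, all of degree at most $s+2\rho$;
- (d) $B_2\cup B_3$ has at least $n-s+D-O(\rho)$ ports, all of degree at most $n-s+\rho$.

Let $C$ be large compared with these implied constants. If $|A^*|\le s$, then $|B^*|\ge n-s-O(\rho)$, so (b) and (c) contradict $(*_L)$ at $i=s+D/2$. If $|A^*|>s$, then (a) and (d) contradict $(*_L)$ at $i=s-D/2$. ∎

A family with this property can be approximately assembled from pieces which overlap little.

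**Lemma 11.** *Let $\mathcal A$ be a family of fewer than $2^q$ subsets of a set $\Omega$, no three of which pairwise $D$-cross. Then there are at most $|\mathcal A|$ subsets of $\Omega$, called* bricks*, such that*

- *each element lies in at most $2q^2$ bricks, and*
- *each $A\in\mathcal A$ differs in at most $qD$ elements from a disjoint union of at most $q$ bricks.*

*If no two members $D$-cross, then $2q^2$ can be replaced by $q$.*

*Proof.* We allow repeated members and use induction on $q$, proving the last assertion first. Order $\mathcal A$ by size, and make a median member $M$ a brick.

An earlier member $A$ which does not $D$-cross $M$ has $|A\setminus M|\le D$; replace it by $A\cap M$. A later member $A$ which does not $D$-cross $M$ has $|M\setminus A|\le D$; replace it by $A\setminus M$, and use $M$ as one of its bricks. This gives two families of fewer than $2^{q-1}$ sets, on the disjoint ground sets $M$ and $\Omega\setminus M$, with no new crossings. Applying induction to them proves the last assertion.

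In general there are also members which $D$-cross $M$. No two of these $D$-cross each other, so the last assertion applies to them. Each element then lies in at most $1+q+2(q-1)^2\le2q^2$ bricks. ∎

## 6. Structure II: Typical sets

### 6.1. Halving

Let
$$\mathcal X=\{X_i:0\le i\le n\}\cup\{X\setminus N(y):y\in Y\}.$$
Let $\rho$ run through $L,2L,4L,\dots$, up to the first value which is at least $n$. Let $\mathcal X_\rho$ consist of the members of $\mathcal X$ which differ in at most $\rho$ ports from the first set of some $\rho$-cut. Define $\mathcal Y$ and $\mathcal Y_\rho$ symmetrically.

By Lemma 10, we can apply Lemma 11 to each $\mathcal X_\rho$ and $\mathcal Y_\rho$ with $D=O(\rho)$. We also apply it to the chains $\{X_i\}$ and $\{Y_i\}$ with $D=0$. Altogether each port lies in at most $q_0=O(\log^3n)$ bricks.

Let $\mathcal G$ be the family of all the resulting unions of bricks. It includes every $X_i$ and $Y_i$. Let $\mathcal F$ consist of the following sets and their symmetric counterparts:

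- $N(x)\cap B$, for $x\in X$ and $B\in\mathcal Y$;
- $\{x\in A:|N(x)\cap B|>r\}$, for $A\in\mathcal X$, $B\in\mathcal Y$ and $0\le r\le n$;
- $A\setminus\hat A$ and $\hat A\setminus A$, where $\hat A\in\mathcal G$ is the union approximating some $A\in\mathcal X_\rho$.

Then $|\mathcal F|+|\mathcal G|=O(n^3)$, and each of these sets lies in $X$ or in $Y$.

Put $\Delta=\log^4n$ and $\eta=\log^{-5/2}n$. Given a *density* $\theta=2^{-t}\ge1/n$ and a set $U$ of ports, write
$$e(F)=\Bigl|\,|F\cap U|/\theta-|F|\,\Bigr|.$$
We call $U$ *$(\theta,E)$-typical* if
$$e(F)\le E\quad(F\in\mathcal G),\qquad\qquad e(F)\le t\eta|F|+E\quad(F\in\mathcal F).$$
The set of all ports is $(1,0)$-typical. Adding or deleting $r$ ports increases $E$ by at most $r/\theta$.

Since $t\eta\le\log^{-3/2}n$, a typical set has two further properties. First,
$$|F|/2-E\le|F\cap U|/\theta\le2|F|+E\qquad(F\in\mathcal F). \tag{1}$$
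Second, suppose that $\rho\ge L$ and that $A\in\mathcal X$ differs in $O(\rho)$ ports from the first set of an $O(\rho)$-cut. Then $A$ differs in $O(\rho\log n)$ ports from its approximating union, so
$$e(A)\le3E+o(\rho). \tag{2}$$

**Lemma 12.** *Let $U$ be $(\theta,E)$-typical, where $\theta\ge2/n$. Partition $U$ into groups, each with at most one port of $X$ and at most one of $Y$. The groups can be coloured red and blue so that the following hold.*

- *In each of $U\cap X$ and $U\cap Y$, the numbers of red and blue ports differ by at most $\Delta$.*
- *The ports of either colour in $X$, together with the ports of either colour in $Y$, form a $(\theta/2,(1+\eta)E+\Delta/\theta)$-typical set.*

*Proof.* Assign to each group a vector with one coordinate for each brick and one for each group. Its entries are $1/(2\sqrt{q_0})$ at the bricks it meets, $1/2$ at its own coordinate, and $0$ elsewhere. Its norm is at most $1$.

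For a colouring, let $\chi(F)$ be the number of red ports of $F\cap U$ minus the number of blue ones. Apply Theorem 6, using the brick coordinates for $\mathcal G$ and the group coordinates for $\mathcal F$. We obtain a colouring with
$$|\chi(F)|=O\bigl(\sqrt{q_0}\log n\bigr)\le\Delta\qquad(F\in\mathcal G)$$
and
$$|\chi(F)|=O\bigl(\sqrt{|F\cap U|\log n}\bigr)\le\tfrac\eta2|F\cap U|+\Delta\qquad(F\in\mathcal F).$$
Passing to one colour and halving $\theta$ increases $e(F)$ by at most $|\chi(F)|/\theta$. The lemma now follows from (1). ∎

If we start with a $(\theta,E)$-typical set and halve repeatedly until the density is $\theta'$, then the resulting set is
$$(\theta',\,2E+2\Delta/\theta')\text{-typical}. \tag{3}$$
The groups may be chosen afresh at each step.

### 6.2. Hall's condition in typical sets

**Lemma 13.** *Let $U$ be $(\theta,E)$-typical, where $E\ge L$. Let $S\subseteq U\cap X$ and $T\subseteq U\cap Y$ be non-empty sets with no edge between them, and suppose $|S|+|T|\ge\theta(n-E)$. Then $|S|+|T|\le\theta(n+O(E))$, and $G$ has a proper $16000E$-cut.*

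*Proof.* Put $a=|S|/\theta$ and $b=|T|/\theta$. Let $\rho\ge E$ be minimal such that there are $A\in\mathcal X$ and $B\in\mathcal Y$ with
$$S\subseteq A,\qquad T\subseteq B,\qquad |A\cap U|\le\theta(a+\rho),\qquad |B\cap U|\le\theta(b+\rho).$$
Such a $\rho$ exists, since we may take $A=X$ and $B=Y$.

Let $A'$ be the set of ports of $A$ with at most $4\rho$ neighbours in $B$, and define $B'$ symmetrically. Each $x\in S$ has at most $\theta\rho$ neighbours in $B\cap U$, so (1) gives $S\subseteq A'$. Hence $A\setminus A'$ has at most $\theta\rho$ ports in $U$, and (1) gives $|A\setminus A'|\le4\rho$. The same holds for $T$ and $B'$.

Thus $(A',B')$ is a proper $\rho'$-cut, where $\rho'=\max\{4\rho,\,n-|A'|-|B'|\}$. By (2),
$$n-E\le a+b\le|A'|+|B'|+8\rho+6E+o(\rho'),$$
and so $\rho'\le16\rho$. Using (2) again, and then Lemma 9(i), we get
$$a\le|A|+O(\rho),\qquad b\le|B|+O(\rho),\qquad a+b\le n+O(\rho).$$
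It remains to show that $\rho\le1000E$. Suppose not.

We claim that every $v\in S$ has $d(v)\le a+\rho/100$. This is clear if $d(v)\le n-b$. Otherwise $Y\setminus N(v)$ has size at most $b\le|B|+O(\rho)$ and contains all but $4\rho$ ports of $B$. So it differs from $B'$ in $O(\rho)$ ports, and (2) applies to it. As it contains $T$, we obtain $b\le n-d(v)+3E+o(\rho)$, and the claim follows.

Let $i=\lceil a+\rho/10\rceil$. If $i\ge n$ or $S\subseteq X_i$, put $A^+=X_{\min\{i,n\}}$. Then $|A^+\cap U|\le\theta(i+E)$.

Otherwise the claim gives $d_i^+<i-L$, so $d_j^-\ge j-L$ for $j=n+1-i$. Since $j<b-E$, the set $T$ is not contained in $Y_j$. Hence some $u\in T$ has $d(u)\ge j-L$. Put $A^+=X\setminus N(u)$. This set contains $S$, has size at most $i+L\le|A|+O(\rho)$, and contains all but $4\rho$ ports of $A$. So (2) applies, and $|A^+\cap U|\le\theta(i+L+3E+o(\rho))$.

In both cases $S\subseteq A^+\in\mathcal X$ and $|A^+\cap U|\le\theta(a+\rho/2)$. By symmetry $B$ can be improved in the same way. This contradicts the minimality of $\rho$. ∎

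### 6.3. Covering a typical set

**Lemma 14.** *Suppose that $L\le\Delta$ or that $G$ has no proper $10^6L$-cut. Let $U$ be $(\theta,L+2\Delta/\theta)$-typical with $|U\cap X|=|U\cap Y|$. Let $F$ be a linear forest in which all but $g$ ports of $U$ are free. Then we can add edges of $\Gamma[U]$ to $F$ to obtain a linear forest with at most $g+O(\log^5n)$ free ports in $U$.*

*Proof.* We proceed in rounds, starting with $U$ as the current set. In each round, two ports of the current set form a group if they are the free ports of one path of the current forest. All other ports form groups on their own. Apply Lemma 12. Let $U'$ consist of the red out-ports and the blue in-ports. The remaining ports form the next current set.

By induction, the two classes of each of these sets differ in size by at most $2\Delta$. By (3), both sets are $(\theta',E)$-typical, where $\theta'$ is their density and $E=8\max\{L,\Delta/\theta'\}$.

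Let $S\cup T$ be a largest independent set in $\Gamma[U']$, with $S\subseteq X$ and $T\subseteq Y$. It has size at least $|U'|/2\ge\theta'(n-E)$. By König's theorem, a maximum matching of $\Gamma[U']$ misses $2(|S|+|T|)-|U'|$ ports.

If $S$ or $T$ is empty, this number is at most $2\Delta$. Otherwise Lemma 13 applies. The cut it provides, together with our hypothesis, shows that $L\le\Delta/\theta'$. So the matching misses $O(\theta'E)=O(\Delta)$ ports.

Discard the matching edges at ports which were not free in $F$, and add the others to the forest. Each added edge goes from a red path to a blue path, so no cycle is created. Over all rounds, the discarded edges leave at most $g$ further ports free.

We stop when the density is below $\Delta/n$. By then there have been at most $\log n$ rounds, and the current set has $O(\Delta)$ ports. ∎

Proposition 5 follows by taking $L=1$, $U=X\cup Y$ and the forest with no edges.

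## 7. The case without cuts

In this section we prove Theorem 4. Every port has degree greater than $10^6L$, since otherwise it would form a proper cut with the whole opposite class.

We call a set of vertices typical if its set of ports is. We can halve such a set by applying Lemma 12 with its vertices as the groups.

### 7.1. Short alternating paths

Halve $V(G)$, and let $V_0$ be one of the halves. Colour the vertices of $V_0$ by Lemma 12, and let $U^*$ consist of the red out-ports and the blue in-ports. Then $U^*$ is $(1/4,8\Delta)$-typical and contains at most one port of each vertex.

**Lemma 15.** *There is $k=\Theta(\log^2n)$ such that, for every set $Z$ of at most $L/5$ ports, $\Gamma[U^*\setminus Z]$ is connected and has diameter less than $k$.*

*Proof.* The set $U=U^*\setminus Z$ is $(1/4,L)$-typical. By (1), every port $p$ of $\Gamma$ has at least $d(p)/10$ neighbours in $U$.

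Suppose that $\Gamma[U]$ is disconnected. Then $U$ splits into non-empty sets $S_1,S_2\subseteq X$ and $T_1,T_2\subseteq Y$, with no edges between $S_1$ and $T_2$ or between $S_2$ and $T_1$. One of these two pairs has at least $|U|/2\ge(n-L)/4$ ports. So Lemma 13 gives a forbidden cut.

By Lemma 9(ii), for every $d$ at most $200d$ ports have degree at most $d$ in $\Gamma[U]$. Let $n_r$ be the number of ports at distance $r$ from a fixed port. Call a non-empty layer $r$ *dominant* if $n_{r-1},n_{r+1}\le2n_r$. Its ports then have degree at most $4n_r$. So for each $d$ there are $O(1)$ dominant layers with $d\le n_r<2d$, and there are $O(\log n)$ in all.

From any layer we reach a dominant one within $\log(2n)$ steps, by repeatedly moving to a neighbouring layer more than twice as large. Hence there are $O(\log^2n)$ layers. ∎

The degree count in this proof also shows that $\Gamma[U^*]$ has $\Omega(n^2)$ edges. Apply Lemma 8 to $U^*$ to obtain $X^0,X^*,Y^0,Y^*$. We call $X^0\cup Y^0$ the *core*.

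### 7.2. Levels, parts and links

Let $m$ be a power of $2$ with $k<m\le2k$, and put $K=\log^7n$. Let $z$ be minimal with $2^{-z}n/m<K$.

By continuing to halve $V(G)\setminus V_0$, partition $V(G)$ into *levels* $V_0,\dots,V_z$. Here $V_s$ has density $2^{-s-1}$ for $s<z$, and $V_z$ has density $2^{-z}$. By further halving, split each $V_s$ into $m$ *cells* $V_{0,s},\dots,V_{m-1,s}$ of equal density $\theta_s$. By (3), each cell is $(\theta_s,2\Delta/\theta_s)$-typical. The union $\bigcup_sV_{j,s}$ is called *part $j$*.

A port $p$ in level $s$ is *weak* if $\theta_sd(p)<K$. All ports in level $z$ are weak, and none in level $0$ are. By Lemma 9(ii), the weak out-ports of level $s$ lie in some $X_i$ with $i\le10K/\theta_s$, and similarly for in-ports. So each cell has $O(K)$ weak ports, and there are $O(\log^{10}n)$ in total. By (1),
$$\text{a non-weak port of }V_{j,s}\text{ has at least }K/5\text{ neighbours among the ports of }V_{j,s+1}. \tag{4}$$

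A *link* for a weak port $w$ is a path $y_1x_1y_2x_2\dots y_rx_r$ in $\Gamma[U^*]$, with $y_1\in Y^*$, $x_r\in X^*$ and $r\le k$, together with a chosen neighbour of $w$ on it, called its *contact*. We call the edges $x_jy_j$ its *base edges* and the edges $x_jy_{j+1}$ its *cross edges*.

Choose $R=\log^{14}n$ links for each weak port, all disjoint from each other and from the core. This can be done greedily. Choose an unused neighbour of $w$ in $U^*$ as the contact. Then use Lemma 15 twice, to join it to $Y^*$ and then to $X^*$ by paths which meet only at the contact and avoid all ports used so far. In total there are $O(\log^{24}n)$ links, with $O(\log^{26}n)$ ports.

For each link and each $j$, move the vertices of $x_j$ and $y_j$ into the cell $V_{j,0}$. Move the vertices of the core ports into $V_{0,0}$. These instructions do not conflict, as $U^*$ has at most one port of each vertex. Only cells in level $0$ change, so (4) still holds.

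Let $U_{j,s}$ be the set of ports of $V_{j,s}$ which are not in the core or in a link. It has equally many ports in $X$ and $Y$. It is $(\theta_s,L+2\Delta/\theta_s)$-typical, because the changes in level $0$ contribute only $O(\log^{26}n)/\theta_0=O(\log^{28}n)\le L$.

### 7.3. Covering each part

Start with the linear forest formed by the base edges of all links. In each part $j$, do the following for $s=0,1,\dots,z$.

Let $g_s$ be the number of ports of $U_{j,s}$ which are not free, so $g_0=0$. Apply Lemma 14 to $U_{j,s}$. Call the weak ports of $U_{j,s}$ which remain free *holes*, and let $h_s$ be their number.

Treat the other free ports of $U_{j,s}$ one at a time. Join each to a free neighbour in $U_{j,s+1}$ other than the opposite free port of its own path. This creates no cycle, and we have
$$h_s+g_{s+1}\le g_s+O(\log^5n).$$
So $g_{s+1}=O(\log^6n)=o(K)$ throughout, and (4) shows that the required neighbours exist. Summing also gives $\sum_sh_s=O(\log^6n)$.

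We obtain a linear forest $F_0$ which contains every base edge, and each of whose paths lies within one part. Its free ports are the core and $O(\log^8n)$ holes.

### 7.4. Absorbing the holes

Every cross edge goes from some part $j$ to part $j+1$. So if we delete base edges from $F_0$ and add cross edges at free ports, we always obtain a linear forest.

*Switch* each link independently with probability $1/2$, by replacing all its base edges with its cross edges. This frees its end ports $y_1\in Y^*$ and $x_r\in X^*$. Call the resulting forest $F_1$.

The base edges on a path of $F_0$ belong to distinct links. So with high probability, among any $2\log n$ consecutive base edges on such a path, at least one is deleted. A path of $F_1$ meets each part in at most one subpath, and so contains at most $2k\log n$ base edges. By the Chernoff bound, with high probability each weak port also keeps at least $R/3$ unswitched links. Fix an outcome with both properties.

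For each hole, choose one of its unswitched links, in such a way that

- no path of $F_1$ contains base edges of two different chosen links;
- no path of $F_1$ which has a hole as a free port contains a base edge of a chosen link.

Again this can be done greedily. At any time $O(k\log^8n)$ paths are excluded. They contain base edges of $O(k^2\log^9n)=O(\log^{13}n)<R/3$ links.

Now partly switch each chosen link so as to free its contact.

- If the contact is $y_j$, delete $x_iy_i$ for $j\le i\le r$ and add $x_iy_{i+1}$ for $j\le i<r$. This frees $y_j$ and $x_r$.
- If the contact is $x_j$, delete $x_iy_i$ for $1\le i\le j$ and add $x_iy_{i+1}$ for $1\le i<j$. This frees $x_j$ and $y_1$.

The result is a linear forest. In it, the path having a given contact as a free port is made of pieces of those paths of $F_1$ which contain base edges of the corresponding link. By our choice of links, its other free port is neither a hole nor the contact of another chosen link.

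Finally, join each hole to its contact. Each new edge is attached to a path whose other free port stays free, so no cycle is created.

The free ports are now the core and $O(\log^{24}n)$ end ports of links. By Lemma 8, the forest extends to a Hamilton cycle. This proves Theorem 4. ∎

## 8. Proof of Theorem 3

Put $\ell=\log^{30}n$, $L=\log^{29}n$ and $\rho=10^6L=o(\ell)$. Let $G$ satisfy conditions (i) and (ii) of Theorem 2. Then $G$ satisfies $(*_L)$, so by Theorem 4 we may assume that it has a proper $\rho$-cut $(A,B)$. We will split $\Gamma$ into two blocks along this cut and apply Theorem 4 to each.

Call a balanced bipartite graph *universal* if, for every bijection $M$ between its classes, it has a perfect matching $N$ such that $M\cup N$ is a single cycle.

**Lemma 16.** *Let $H$ be a bipartite graph with classes of size $n'$, where $n/3\le n'\le n$, and with degree sequences $(a_i)$ and $(b_j)$. Suppose that $a_i\ge i+4\rho$ or $b_j\ge j+4\rho$ whenever $i,j\ge1$ and $i+j=n'-\rho$. Then $H$ is universal.*

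*Proof.* Identify the two classes along $M$, direct all edges from the first class to the second, and delete loops. Degrees drop by at most $1$.

The resulting digraph satisfies $(*_0)$: given $i\le j$ with $i+j=n'+1$, apply the hypothesis to $i$ and $j-\rho-1$, and argue symmetrically if $j<i$.

If it had a proper $\rho$-cut $(A',B')$, we could choose $1\le i\le|A'|$ and $1\le j\le|B'|$ with $i+j=n'-\rho$. Then $d_i^+\le i+2\rho$ and $d_j^-\le j+2\rho$, a contradiction. So Theorem 4 applies. ∎

### 8.1. The two blocks

Condition (i) with $i=1$ gives either $d_1^+\ge\ell$ or more than $\ell$ vertices of indegree $n-1$. Together with (ii), this shows that all ports have degree at least $\ell$.

Ports of $A$ have degree at most $|A|+2\rho$, so $|A|\ge\ell-2\rho$. Ports of $B$ have degree at most $n-|A|+\rho$. If $|A|<n/2-2\rho$, then both alternatives of (i) fail for $i=|A|-\rho-1$, because $n-i-\ell\le|B|$. By symmetry and Lemma 9(i), we conclude that
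$$|A|,|B|=n/2\pm O(\rho).$$

Call a port *high* if it has degree at least $n/2$. For $i=n/2-\ell/2$ the second alternative of (i) fails, since the ports of $B$ have degree at most $n/2+O(\rho)$. So $d_i^+\ge n/2$, and similarly $d_i^-\ge n/2$. Thus
$$\text{any }n/2-O(\rho)\text{ ports in the same class include at least }\ell/3\text{ high ports}. \tag{5}$$

Start with the blocks $(P_1,Q_1)=(A,Y\setminus B)$ and $(P_2,Q_2)=(X\setminus A,B)$. A high port of $A$ is adjacent to all but $O(\rho)$ ports of $Y\setminus B$. By (5), only $O(\rho)$ ports of $Y\setminus B$ have fewer than $\ell/6$ neighbours in $A$. Move these to $Q_2$. Similarly, move to $P_1$ the $O(\rho)$ ports of $X\setminus A$ with fewer than $\ell/6$ neighbours in $B$. Now every port has at least $\ell/7$ neighbours in its own block.

**Lemma 17.** *Every balanced graph $H$ obtained from a block by deleting $O(\rho)$ ports is universal.*

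*Proof.* By symmetry, consider the first block. We verify the hypothesis of Lemma 16, where $n'=n/2\pm O(\rho)$. Let $i+j=n'-\rho$.

If $\min\{i,j\}\le\ell/10$, it suffices that $H$ has minimum degree at least $\ell/8$. Otherwise $\ell/10<i<n/2-\ell/11$, and we apply (i) to $i_0=i-\ell/20$.

The first alternative gives $d_{i_0}^+\ge i+\ell/11$. Ports of $A$ lose only $O(\rho)$ neighbours in passing to $H$, and $H$ has only $O(\rho)$ other out-ports. Hence $a_i\ge i+\ell/12$.

The second alternative gives at least $i_0+\ell$ ports of $Y$ with degree at least $n-i_0>n/2+\ell/11$. None of them lies in $B$, so at least $i+\rho+1=n'-j+1$ of them lie in $H$. Each has degree at least $n'-i_0\ge j+4\rho$ in $H$. Hence $b_j\ge j+4\rho$. ∎

### 8.2. Joining the blocks

From now on we use only (5), Lemma 17 and the sizes of the blocks. So by exchanging the blocks we may assume that
$$\delta:=|P_1|-|Q_1|=|Q_2|-|P_2|\ge0.$$
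Note that $\delta=O(\rho)$. Call a path of a linear forest *mixed* if its two free ports lie in different blocks.

**Lemma 18.** *There is a linear forest $F$ with $O(\rho)$ edges which has a mixed path, and for which each block has equally many free ports in $X$ and $Y$.*

*Proof.* Call the edges between $P_1$ and $Q_2$ *forward*. We first show the following, for integers $p,q,r$ with $0\le r\le p+q$ and $r=O(\rho)$.

> (†) Suppose that at least $\ell/4$ ports of $P_1$ each lie on at least $p$ forward edges, and at least $\ell/4$ ports of $Q_2$ each lie on at least $q$ forward edges. Then some $r$ forward edges form a linear forest.

This is clear if $G$ has $r$ vertex-disjoint forward edges. Otherwise some set $W$ of fewer than $2r$ vertices meets all forward edges. Write $r=p'+q'$, where $0\le p'\le\max\{p,0\}$ and $0\le q'\le\max\{q,0\}$. Choose $p'$ of the given out-ports and $q'$ of the given in-ports, belonging to distinct vertices outside $W$. Greedily match them along forward edges to distinct ports. These ports belong to vertices of $W$, so the chosen edges form paths of length at most $2$. This proves (†).

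By (5), the hypothesis of (†) holds with
$$p=\lceil n/2\rceil-|Q_1|,\qquad q=\lceil n/2\rceil-|P_2|,$$
and $p+q\ge\delta$. Any linear forest consisting of $\delta$ forward edges balances both blocks.

Let $W_{ab}$ be the set of vertices with in-port in $Q_a$ and out-port in $P_b$. Then $\delta=|W_{21}|-|W_{12}|$.

**Case 1.** *$W_{12}\ne\emptyset$.* Apply (†) with $r=\delta$. A vertex of $W_{12}$ lies on no forward edge, so it is a mixed path on its own.

**Case 2.** *$W_{12}=\emptyset$ and $\delta\ge1$.* Now $|W_{21}|=\delta$. Since $G$ has no loops, a high out-port of a vertex in $W_{11}$ lies on at least $p+1$ forward edges. Likewise a high in-port of a vertex in $W_{22}$ lies on at least $q+1$. So (†) gives a linear forest with $\delta+2$ forward edges.

A path of this forest with $e$ edges contains at least $e$ vertices of $W_{21}$, unless it runs from $W_{11}$ to $W_{22}$, in which case it contains $e-1$. So at least two paths run from $W_{11}$ to $W_{22}$. The shorter is mixed and has at most $\lfloor(\delta+2)/2\rfloor\le\delta$ edges. Delete two edges not on it.

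**Case 3.** *$W_{12}=W_{21}=\emptyset$.* Here $\delta=0$, and it suffices to find two vertex-disjoint edges between $W_{11}$ and $W_{22}$, one in each direction.

If one of these sets has fewer than $n/2$ vertices, then each of its high ports has at least two neighbours in the other block. So we can choose the edges greedily, using (5).

Otherwise both sets have size $n/2$, and every high port has a neighbour in the other block. In each direction choose three edges with distinct initial vertices. Of the nine pairs of edges in opposite directions, at most six share a vertex. ∎

Take $F$ as in Lemma 18. By Lemma 17, the free ports in each block induce a universal graph.

In the first block, pair two free ports if they belong to the same path of $F$. Extend this arbitrarily to a bijection $M$ between the free ports in $P_1$ and those in $Q_1$. Since $F$ has a mixed path, at least one pair of $M$ does not come from a path of $F$.

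Choose a perfect matching $N$ such that $M\cup N$ is a single cycle. A cycle in $F\cup N$ would give a cycle in $M\cup N$ using only pairs which come from paths of $F$, and this is impossible. So $F\cup N$ is a linear forest.

Its free ports are exactly the free ports of $F$ in the second block, and its paths define a bijection between the two classes of these ports. By universality, it extends to a Hamilton cycle of $G$. This completes the proof of Theorem 3. ∎

## 9. A concluding remark

Some hypothesis on cuts is necessary in Theorem 4: the transitive tournament satisfies $(*_1)$ and has no cycle at all.

In Theorem 3, the error term pays for the core and the links, whose number is governed by the loss in Lemma 14. That loss is incurred afresh in each of about $\log n$ rounds. So the method in its present form cannot give an error below $\log n$, and we leave open whether Theorem 3 holds with $\ell$ an absolute constant.

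## References

[1] N. Alon, R. A. Duke, H. Lefmann, V. Rödl and R. Yuster, The algorithmic aspects of the regularity lemma, *J. Algorithms* 16 (1994), 80–109.

[2] N. Bansal, D. Dadush, S. Garg and S. Lovett, The Gram–Schmidt walk: a cure for the Banaszczyk blues, *Theory Comput.* 15 (2019); arXiv:1708.01079.

[3] B. Barber, S. Glock, D. Kühn, A. Lo, R. Montgomery and D. Osthus, Minimalist designs, *Random Structures Algorithms* 57 (2020), 47–63.

[4] D. Christofides, P. Keevash, D. Kühn and D. Osthus, A semiexact degree condition for Hamilton cycles in digraphs, *SIAM J. Discrete Math.* 24 (2010), 709–756; arXiv:1002.3910.

[5] V. Chvátal, On Hamilton's ideals, *J. Combin. Theory Ser. B* 12 (1972), 163–168.

[6] G. A. Dirac, Some theorems on abstract graphs, *Proc. London Math. Soc.* 2 (1952), 69–81.

[7] A. Frieze, G. Galbiati and F. Maffioli, On the worst-case performance of some algorithms for the asymmetric traveling salesman problem, *Networks* 12 (1982), 23–39.

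[8] A. Frieze and M. Krivelevich, On packing Hamilton cycles in $\varepsilon$-regular graphs, *J. Combin. Theory Ser. B* 94 (2005), 159–172.

[9] A. Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, *C. R. Acad. Sci. Paris* 251 (1960), 495–497.

[10] D. Kühn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, *J. Combin. Theory Ser. B* 100 (2010), 367–380.

[11] A. Lo and V. Patel, Hamilton cycles in sparse robustly expanding digraphs, *Electron. J. Combin.* 25 (2018); arXiv:1507.04472.

[12] C. St. J. A. Nash-Williams, Hamiltonian circuits, in *Studies in Graph Theory, Part II*, Studies in Mathematics 12, Math. Assoc. America, 1975, 301–360.

[13] V. Rödl, A. Ruciński and E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006), 229–251.
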